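# Mutually testing networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The server, client and peer preorders of Bernardi and Hennessy say when one process can replace another in front of a single partner. We consider a process with several partners, placed at the other vertices of a communication graph. For finite-state processes, each of the three preorders is decidable if and only if the site of the process is not a cut vertex. In that case the server preorder is PSPACE-complete and the other two are EXPTIME-complete. Otherwise none of them is recursively enumerable.

The positive half rests on a normal form: partners that can reach one another can guarantee exactly as much as one controller that observes sets of concurrent actions, but not their order. This yields behavioural characterisations of the three preorders for all of infinitary CCS. The same frontier governs the fair subcontract preorder. It also governs synthesis: whether a partly given network can be completed to meet an ω-regular specification is decidable exactly when the missing sites form a connected subgraph.

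## 1. Introduction

The testing theory of De Nicola and Hennessy [DH84] orders processes by the tests they are guaranteed to pass. For service contracts this order answers a practical question: when can a participant be replaced without spoiling an interaction? Bernardi and Hennessy [BH15] gave three answers, depending on whose goals are to be protected. The *server* preorder protects the partner, the *client* preorder protects the participant being replaced, and the *peer* preorder protects both. They characterised these preorders for two parties, and left open both algorithms and multiparty interaction. For two parties the client preorder was later shown to be decidable [BF18].

Most services have more than one partner. We therefore place processes at the vertices, or *sites*, of a graph, let neighbours interact by handshake, and ask when the process at one site can be replaced. De Nicola and Melgratti [DM23] treat servers whose partners cannot communicate at all. When the partners can communicate, it is tempting to fuse them into one process and apply the binary theory. This is sound, but it is not complete. Consider the client

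$$p_0=\tau.a.1+\tau.b.1+\tau.a.b.(c.1+d.0)+\tau.b.a.(c.0+d.1),$$

where $1$ denotes success. The single server $\bar a.\bar b.\bar c.0+\bar b.\bar a.\bar d.0$ satisfies it. But if $a$ and $b$ are exchanged with different partners, then no partners satisfy it, however much they talk to each other. They must offer $a$ and $b$ at the same time. Both actions may then happen before any message passes between them, and nobody will know which came first.

Our first main result is that this is the only information lost, provided the partners can reach one another without passing through the site under test. Such partners are equivalent to a controller that works in *rounds*. In each round it offers a set of actions, and then learns which were taken, at most one per partner and in an unknown order. From this we derive characterisations of the three preorders in terms of traces and ready sets. The usable actions of the binary theory are replaced by usable *sets* of actions.

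Our second main result classifies all graphs. On finite-state processes the preorders are decidable when the site is not a cut vertex, and we give their exact complexity. At a cut vertex they are not recursively enumerable, so they have no sound and complete effective proof system. Decidability also requires that a partner can wait for two sites at once. If each state talks to a single site, as in traditional multiparty session types, the client and peer preorders are undecidable even on a triangle.

The method extends beyond must testing. We obtain the same classification for the fair subcontract preorder, and a classification of distributed synthesis for handshake networks with arbitrary ω-regular specifications.

The paper is organised as follows. Section 2 defines networks and the preorders. Section 3 develops the characterisations and states the main theorems. Section 4 proves the normal form for partners, and Section 5 uses it to prove the characterisations. Section 6 locates the frontier of decidability. Section 7 treats fair testing and synthesis, and Section 8 discusses related work and open questions.

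## 2. Testing networks

We use the infinitary CCS of [BH15], built from $1$, prefixes $\mu.p$, countable sums and recursively defined constants. The empty sum is $0$, and $\Omega=\tau.\Omega$. Only the transition system matters. Thus a *process* is a state of a countable labelled transition system in which some states are *successful*, namely those with $1$ as a summand. Every such state is denoted by a term, using one constant per state. A *finite-state* process is given by an explicit finite transition system.

We write $S(p)$ for the set of visible actions enabled at $p$. A process is *stable* if it has no $\tau$ move. The *trace* of a finite or infinite path is its sequence of visible actions. A path is *unsuccessful* if none of its states is successful. A process *diverges* if it has an infinite path of $\tau$ moves, and *diverges unsuccessfully* if it has an unsuccessful one.

A *topology* is a finite connected graph $G$ with a distinguished site $0$ and at least one other site. The other sites are the *partners*, and the neighbours of $0$ are the *ports*. Each edge has its own countably infinite set of actions, closed under complementation $a\mapsto\bar a$. A process at a site uses only the actions of the edges at that site. Let $A$ be the set of actions on the edges at $0$. Each $a\in A$ belongs to one port. The site $0$ is a *cut vertex* if $G-0$ is disconnected.

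A *context* $R$ assigns a process to each partner. Contexts form a transition system. A $\tau$ move of $R$ is a $\tau$ move of one partner, or a handshake of two adjacent partners on complementary actions. For $a\in A$, a move $\bar a$ of $R$ is a move $\bar a$ of the port of $a$. Put

$$\mathrm{off}(R)=\{a\in A : R\text{ has a move }\bar a\}.$$

A move of the network $p\parallel R$ is a $\tau$ move of either side, or a handshake between them. A *computation* is a sequence of such moves. It is *maximal* if it is infinite or cannot be extended. No fairness is assumed.

A computation projects to a path of $p$ and a path of $R$ with complementary traces. Conversely, any two such paths can be *zipped* into a computation. The result is maximal exactly when one path is infinite, or the two end in stable $p'$ and $R'$ with $S(p')\cap\mathrm{off}(R')=\emptyset$. A *run of $p$ in $R$* is the projection on $p$ of a maximal computation.

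**Definition 2.1 (Passing contexts).** A site *succeeds* in a computation if its process is successful at some point of it. We say that $p$ passes $R$

- *as a server*, if every partner succeeds in every maximal computation of $p\parallel R$;
- *as a client*, if site $0$ succeeds in every maximal computation of $p\parallel R$;
- *as a peer*, if both conditions hold.

**Definition 2.2 (Testing preorders).** For a role $\star\in\{\mathsf{svr},\mathsf{clt},\mathsf{peer}\}$, write $p\sqsubseteq_\star q$ if every context that $p$ passes in role $\star$ is also passed by $q$ in that role.

The topology is left implicit. When it is a single edge we obtain the three *binary* preorders of [BH15]. These imply the preorders of any topology, because a context can be regarded as one process that records which partners have succeeded so far.

## 3. Semantic characterisations

We begin by confirming that the binary preorders are too fine.

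**Counterexample 3.1.** Let $a$ and $b$ belong to different ports, and suppose that the client $p_0$ of the Introduction passes $R$. Then $R$ does not diverge, so it reaches by $\tau$ moves a stable context. This context must offer both $a$ and $b$. Since the two actions involve different partners, they can be performed in either order, with the same resulting context $R'$. Hence both $c.1+d.0$ and $c.0+d.1$ pass $R'$.

Let $R'$ move to a stable context. Whether this offers $c$, $d$ or neither, one of the two clients can fail. So $p_0$ passes no context as a client, and $p_0\sqsubseteq_{\mathsf{clt}}0$ and $p_0\sqsubseteq_{\mathsf{peer}}0$. Both inequalities are false for the binary preorders.

The example suggests the following unit of observation. A *step* is a non-empty set $\sigma\subseteq A$ with at most one action from each port. A *linearisation* of $\sigma$ lists its elements in some order. A *history* is a finite or infinite sequence of steps, and its linearisations are the concatenations of linearisations of these steps. An *offer* is any subset of $A$.

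**Definition 3.2 (Strategies).** A *strategy* $f$ maps finite histories to offers. A history $\sigma_1\sigma_2\cdots$ is *consistent* with $f$ if $\sigma_k\subseteq f(\sigma_1\cdots\sigma_{k-1})$ for all $k$.

A path is an *$f$-run* if its trace linearises a consistent history $h$, and the path either is infinite or ends in a stable state $x$ with $S(x)\cap f(h)=\emptyset$.

The strategy *wins* from a set $X$ of processes if no member of $X$ has an unsuccessful $f$-run. The set $X$ is *usable* if some strategy wins from it.

For a finite word $w$, let $X/w$ be the set of states reached from $X$ by paths with trace $w$. Let $X/\!\!/w$ be the set reached by unsuccessful such paths. For a step $\sigma$, the sets $X/\sigma$ and $X/\!\!/\sigma$ are the corresponding unions over all linearisations of $\sigma$. We identify $p$ with $\{p\}$.

Now let $w$ be finite or infinite. We say that $p$ is *usable along* $w$ if $p/\!\!/s$ is usable for every finite prefix $s$ of $w$. We say that $p$ *converges along* $w$ if no member of $p/s$ diverges, for every such $s$.

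In Counterexample 3.1 both $p_0/\!\!/a$ and $p_0/\!\!/b$ are usable, but $(p_0/\!\!/\varepsilon)/\!\!/\{a,b\}$ is not. So it is offers, and not individual actions, that have to be classified.

**Definition 3.3 (Good and safe offers).** An offer $O$ *serves* $X$ if it meets $S(x)$ for every stable $x\in X$. Such an offer is

- *good* for $X$ if $X/\!\!/\sigma$ is usable for every step $\sigma\subseteq O$;
- *safe* for $X$ if there is a port $i$ such that, for every step $\sigma\subseteq O$ with no action from $i$, no member of $X/\sigma$ diverges.

Safety describes the position of a partner $i$ that has yet to succeed. If the other partners lead site $0$ into divergence, then $i$ may never move again.

**Definition 3.4 (Semantic client preorder).** Write $p\preceq_{\mathsf{clt}}q$ if the following hold for every finite or infinite $w$ along which $p$ is usable.

- **(C1)** If $q$ has an unsuccessful path with trace $w$, then so has $p$.
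- **(C2)** If $w$ is finite, no member of $q/\!\!/w$ diverges unsuccessfully.
- **(C3)** If $w$ is finite, every offer that is good for $p/\!\!/w$ serves $q/\!\!/w$.

**Definition 3.5 (Semantic server and peer preorders).** Write $p\preceq_{\mathsf{svr}}q$ if the following hold for every finite or infinite $w$ along which $p$ converges.

- **(S1)** If $q$ has a path with trace $w$, then so has $p$.
- **(S2)** If $w$ is finite, no member of $q/w$ diverges.
- **(S3)** If $w$ is finite, every offer that is safe for $p/w$ serves $q/w$.

Write $p\preceq_{\mathsf{peer}}q$ if $p\preceq_{\mathsf{clt}}q$ and (S1)–(S3) hold with two restrictions. The word $w$ ranges only over those along which $p$ both converges and is usable. In (S3), the offer must also be good for $p/\!\!/w$.

**Theorem 3.6.** *Suppose that $0$ is not a cut vertex. For all processes $p,q$ and each role $\star$, we have $p\sqsubseteq_\star q$ if and only if $p\preceq_\star q$.*

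*Proof.* See Propositions 5.2 and 5.3. ∎

In particular the preorders depend only on how $A$ is divided among the ports. A path connecting the partners is as good as a complete graph. With one port all steps are singletons, and (C3) becomes the inclusion of ready sets up to usable actions found in [BH15].

If $p$ never diverges, every offer that serves $p/w$ is safe, and $p\preceq_{\mathsf{svr}}q$ is the classical condition of must testing. So distribution is invisible to convergent servers. It is visible to others. With $a$ and $b$ at different ports, no offer is safe for $(\tau.a.\Omega+\tau.b.\Omega)/\varepsilon$, and so $\tau.a.\Omega+\tau.b.\Omega\sqsubseteq_{\mathsf{svr}}0$. The binary test $\bar a.1+\bar b.1$ separates these servers.

The hypothesis of Theorem 3.6 marks the exact limit of any effective characterisation.

**Theorem 3.7.** *Fix a topology and consider finite-state processes.*

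1. *If $0$ is not a cut vertex, then $\sqsubseteq_{\mathsf{svr}}$ is PSPACE-complete, and $\sqsubseteq_{\mathsf{clt}}$ and $\sqsubseteq_{\mathsf{peer}}$ are EXPTIME-complete.*
2. *If $0$ is a cut vertex, then none of the three preorders is recursively enumerable.*

*Proof.* See Sections 6.1 and 6.2. ∎

## 4. Characterising the behaviour of contexts

In this section and the next, $0$ is not a cut vertex.

### 4.1. Preliminaries

We first show how the partners can jointly execute a sequential program. A *coordinator* is a countable set of *control points*, each carrying one of three instructions.

- $\mathsf{choose}(C)$, for a non-empty set $C$ of points, performs no visible action and continues at any point of $C$.
- $\mathsf{probe}(a,c',c'')$ either performs $\bar a$ and continues at $c'$, or performs no visible action and continues at $c''$.
- $\mathsf{round}(O,(c_\sigma)_\sigma)$ performs the complement of a linearisation of some step $\sigma\subseteq O$ and continues at $c_\sigma$.

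**Lemma 4.1.** *Choose a partner, called the root. For each control point $c$ there is a context $R(c)$ with the following properties.*

1. *Every path of $R(c)$ divides into phases, which execute successive instructions starting at $c$. A phase has boundedly many moves. The last phase of a finite path may be unfinished, and has then performed a prefix of what its instruction allows.*
2. *Every outcome of a* $\mathsf{choose}$ *or* $\mathsf{probe}$ *occurs on some path.*
3. *The context is stable only inside a round in which no visible action has occurred, and it then offers exactly $O$. Every round can reach such a state by $\tau$ moves.*
4. *The root knows the control point at the start of each phase.*

*If the coordinator and its offers are finite, then all partners are finite-state.*

*Proof.* Fix a spanning tree of $G-0$ with the given root. A single token is passed along the tree by handshakes. It carries the control point, its position in its current journey, and the outcome collected so far. These data are countable, so they can be coded in action names. A partner without the token is always ready to receive it, in choice with whatever else it can do. Each phase starts and ends with the token at the root.

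For $\mathsf{choose}$, the root makes one $\tau$ move. For $\mathsf{probe}$, the token travels to the port of $a$. That partner chooses between $\bar a$ and $\tau$, and the token returns with the outcome.

For $\mathsf{round}$ we use a variant of the echo algorithm [Cha82]. Each partner has a *window* and an *alarm*. Between phases all windows are shut and all alarms are *off*.

- The token makes a depth-first tour, opening each window. A partner with an open window may perform $\bar a$ for one action $a\in O$ of its own port. It remembers $a$, and performs no other visible action in this phase.
- Performing an action *raises* the partner's alarm, if it is off. A partner other than the root whose alarm is raised may signal its parent, which is always ready for the signal. Its alarm is then *spent*, and the parent's alarm is raised if it is off.
- After the first tour, the token waits at the root until the root's alarm is raised. It then makes a second depth-first tour. On its last visit to each partner it collects the remembered action, if any, shuts the window and turns the alarm off. The root continues at $c_\sigma$, where $\sigma$ is the set collected.

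Actions and signals may occur during either tour. The second tour resets each partner after all its descendants, so a partner that has been reset stays reset. Hence $\sigma$ consists of exactly the actions performed in the phase. It is non-empty, since no alarm is raised before some action occurs. Each partner acts and signals at most once, which bounds the length of the phase.

A travelling token is never blocked, and a probe can always take its $\tau$. So the context can be stable only while the token waits at the root with the root's alarm off. Suppose that an action has occurred by then. On the tree path from its performer to the root, take the partner nearest the root whose alarm is not off. That alarm is not spent, since the parent's is off. So a signal is enabled and the context is not stable. If no action has occurred, then all alarms are off and all windows are open. The context is then stable and offers exactly $O$.

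The remaining claims are immediate from the construction. ∎

The lemma says nothing about success. We are free to declare any local states of the partners successful.

### 4.2. Contexts and strategies

For a strategy $f$, take the finite histories as control points, and give $h$ the instruction $\mathsf{round}(f(h),(h\sigma)_\sigma)$. We write $[f]$ for the point of this coordinator given by the empty history.

**Theorem 4.2 (Normal form).**

1. *For every context $R$ there is a strategy $f$ such that, for all $p$, every $f$-run of $p$ is a run of $p$ in $R$.*
2. *For every strategy $f$ and all $p$, every run of $p$ in $R([f])$ is an $f$-run.*

*Proof.* (1) We define $f(h)$ and a context $R_h$ by induction on consistent finite histories $h$, starting from $R_\varepsilon=R$.

Suppose that $R_h$ can reach a stable context $R_h^*$ by $\tau$ moves. Fix such a path and put $f(h)=\mathrm{off}(R_h^*)$. For each $a\in f(h)$, fix a move $\bar a$ of its port in $R_h^*$. For a step $\sigma\subseteq f(h)$, the fixed moves belong to different partners. They can therefore be made in any order, always with the same result, which we call $R_{h\sigma}$.

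If $R_h$ cannot reach a stable context, then it diverges, and we put $f(h)=\emptyset$. On inconsistent histories $f$ is arbitrary.

Take an $f$-run with history $h$. The construction gives a path of $R$ with the complementary trace. If $h$ is infinite, so is this path. If $h$ is finite, the path ends in $R_h$, and we extend it to $R_h^*$ or by a divergence. Now zip the two paths. Either one of them is infinite, or they end in stable $x$ and $R_h^*$ with $S(x)\cap\mathrm{off}(R_h^*)=\emptyset$. So the computation is maximal.

(2) Take a maximal computation of $p\parallel R([f])$. By Lemma 4.1(1), the trace of $p$ linearises a consistent history $h$. Here the actions of an unfinished last round, if there are any, count as a step. If the path of $p$ is infinite, it is an $f$-run.

Otherwise the trace is finite. Every completed round contains an action and has bounded length, so the computation is finite. By Lemma 4.1(3) it ends with the context offering $f(h)$. The last state of $p$ is then stable and has no action in $f(h)$. ∎

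**Corollary 4.3.** *A set $X$ is usable if and only if there is a context that all members of $X$ pass as clients.*

## 5. Characterising clients, servers and peers

### 5.1. Preliminaries

**Lemma 5.1.** *Suppose that $p$ passes $R$ as a client, and that $R$ has a finite path to $R'$ with trace $\bar s$. Then $p/\!\!/s$ is usable. If $R'$ is stable, then $\mathrm{off}(R')$ is good for $p/\!\!/s$.*

*Proof.* For $x\in p/\!\!/s$, zipping gives a computation from $p\parallel R$ to $x\parallel R'$ in which site $0$ does not succeed. So $x$ passes $R'$ as a client, and Corollary 4.3 shows that $p/\!\!/s$ is usable.

Let $R'$ be stable. A stable $x\in p/\!\!/s$ must have an action in $\mathrm{off}(R')$, since otherwise the computation just described would be maximal. So $\mathrm{off}(R')$ serves $p/\!\!/s$.

For a step $\sigma\subseteq\mathrm{off}(R')$ there is a single context $R''$ that $R'$ reaches by the complement of every linearisation of $\sigma$. By the first argument, all members of $(p/\!\!/s)/\!\!/\sigma$ pass $R''$ as clients. So this set is usable. ∎

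### 5.2. Soundness

**Proposition 5.2.** *If $p\preceq_\star q$ then $p\sqsubseteq_\star q$.*

*Proof.* Let $p$ pass $R$ in role $\star$, and take a maximal computation of $q\parallel R$. Let $\alpha$ and $\rho$ be its projections on $q$ and $R$, and let $w$ be the trace of $\alpha$. If $\star\ne\mathsf{svr}$, then $p$ is usable along $w$ by Lemma 5.1.

*Site $0$ succeeds when $\star\ne\mathsf{svr}$.* Suppose that $\alpha$ is unsuccessful. By (C1), $p$ has an unsuccessful path with trace $w$. If $\rho$ were infinite, zipping it with this path would show that $p$ does not pass $R$. So $\rho$ and $w$ are finite, and by (C2) so is $\alpha$.

The computation therefore ends in $y\parallel R'$, with both sides stable, $y\in q/\!\!/w$ and $S(y)\cap\mathrm{off}(R')=\emptyset$. By Lemma 5.1, $\mathrm{off}(R')$ is good for $p/\!\!/w$. This contradicts (C3).

*Every partner succeeds when $\star\ne\mathsf{clt}$.* Suppose that partner $j$ is never successful along $\rho$. Then $p$ converges along $w$. Otherwise a divergent path of $p$ could be zipped with a prefix of $\rho$, giving a maximal computation of $p\parallel R$ in which $j$ does not succeed.

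By (S1), $p$ has a path with trace $w$, so, as before, $\rho$ is finite. By (S2), $\alpha$ is finite too. The computation ends in $y\parallel R'$ with both sides stable, and $O=\mathrm{off}(R')$ misses $S(y)$.

The offer $O$ serves $p/w$, since otherwise $p\parallel R$ could stop before $j$ succeeds. Let $i=j$ if $j$ is a port, and let $i$ be any port otherwise. From $R'$, a step $\sigma\subseteq O$ with no action from $i$ can be performed in any order without moving $j$. Hence no member of $(p/w)/\sigma$ diverges, and $O$ is safe for $p/w$. For peers, $O$ is also good for $p/\!\!/w$, by Lemma 5.1. This contradicts (S3). ∎

### 5.3. Completeness

The distinguishing context follows a trace by means of probes. These play the part of the escape branches in the tests of [DH84, BH15].

**Proposition 5.3.** *If $p\sqsubseteq_\star q$ then $p\preceq_\star q$.*

*Proof.* Suppose that a clause in the definition of $p\preceq_\star q$ fails at $w=a_1a_2\cdots$. Write $w_k$ for the prefix of length $k$. We call it a C-clause or an S-clause, and a first, second or third clause, according to its label. For a third clause, let $O$ be the offending offer and $y$ a stable residual of $q$ with $S(y)\cap O=\emptyset$.

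If $\star\ne\mathsf{svr}$, choose strategies $f_k$ winning from $p/\!\!/w_k$. For a third clause, also choose strategies $g_\sigma$ winning from $(p/\!\!/w)/\!\!/\sigma$, for all steps $\sigma\subseteq O$. If $\star=\mathsf{svr}$, let all these strategies offer $\emptyset$.

Take disjoint copies of their coordinators and add the points

$$c_k=\mathsf{probe}(a_{k+1},\,c_{k+1},\,[f_k])\qquad(0\le k<|w|).$$

If $w$ has finite length $n$, add also

$$c_n=\begin{cases}\mathsf{choose}(\{c_n\})&\text{for a first clause,}\\ \mathsf{choose}(\{[f_n]\})&\text{for a second clause,}\\ \mathsf{round}(O,([g_\sigma])_\sigma)&\text{for a third clause.}\end{cases}$$

Let $R=R(c_0)$. We say that $R$ *escapes* when it reaches one of the points $[f_k]$ or $[g_\sigma]$. It remains to choose the root and the successful states.

- For a C-clause, the root is arbitrary and all states of all partners are successful.
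- For an S-clause, the root is the port $i$ witnessing the safety of $O$ in the case of (S3), and is arbitrary otherwise. The other partners are always successful. The root becomes successful when $R$ escapes, or when the root performs an action in the round $c_n$, and not before.

*The process $q$ does not pass $R$.* Zip the path of $q$ given by the failing clause with the path of $R$ on which every probe performs its action. For a first clause, this path of $R$ is infinite. For a second clause, let $q$ diverge while $R$ stays at $c_n$. For a third clause, let $q$ stop at $y$ and $R$ at the stable state of the round. In each case the computation is maximal. Site $0$ does not succeed for a C-clause, and the root does not succeed for an S-clause.

*The process $p$ passes $R$.* Take a maximal computation of $p\parallel R$. If $R$ does not escape, Lemma 4.1 leaves three possibilities.

- (a) The clause is a first clause, and $p$ performs all of $w$.
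- (b) The process $p$ diverges after the trace $w_k$ for some $k$, or, for a third clause, after $w$ followed by a linearisation of a step $\sigma\subseteq O$.
- (c) The clause is a third clause, and $p$ stops after $w$ in a stable state with no action in $O$.

Suppose that $\star\ne\mathsf{svr}$ and that site $0$ does not succeed. If $R$ escapes to $[f_k]$, then $p$ is at that moment in $p/\!\!/w_k$. By Theorem 4.2(2) the rest of its path is an unsuccessful $f_k$-run, contrary to the choice of $f_k$. An escape to $[g_\sigma]$ is excluded in the same way.

So one of (a)–(c) holds. Case (a) contradicts the failure of the first clause. Case (b) contradicts the usability of $p/\!\!/w_k$ or of $(p/\!\!/w)/\!\!/\sigma$. Case (c) is impossible because $O$ serves $p/\!\!/w$. Hence site $0$ succeeds.

Finally, suppose that the clause is an S-clause and that the root does not succeed. Then $R$ does not escape, and a step $\sigma$ as in (b) has no action from $i$. Case (a) contradicts the failure of (S1). Case (b) contradicts convergence along $w$ or the safety of $O$. Case (c) is impossible because $O$ serves $p/w$. Hence all partners succeed. ∎

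## 6. The frontier of decidability

### 6.1. Algorithms

Here $0$ is not a cut vertex and the processes are finite-state. Deleting from an offer the actions that do not occur in $p$ preserves goodness and safety for the residuals of $p$. So only finitely many offers need be considered.

**Lemma 6.1.** *Let $X$ range over the sets of states of $p$ with $X=X/\!\!/\varepsilon$. The usable ones form the least family $\mathcal U$ closed under the following rule. If no member of $X$ diverges unsuccessfully, and some offer $O$ serves $X$ and has $X/\!\!/\sigma\in\mathcal U$ for all steps $\sigma\subseteq O$, then $X\in\mathcal U$.*

*Proof.* The rule preserves usability: offer $O$, and after the step $\sigma$ follow a strategy that wins from $X/\!\!/\sigma$. An unsuccessful run with empty history would contradict the premises. One whose history starts with $\sigma$ would leave an unsuccessful run from $X/\!\!/\sigma$.

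Conversely, suppose that $f$ wins from some $X\notin\mathcal U$. No member of $X$ diverges unsuccessfully, and $f(\varepsilon)$ serves $X$. Hence $X_1=X/\!\!/\sigma_1\notin\mathcal U$ for some step $\sigma_1\subseteq f(\varepsilon)$. The strategy $h\mapsto f(\sigma_1h)$ wins from $X_1$.

Iterating gives an infinite consistent history, with finite sets $X_{k+1}=X_k/\!\!/\sigma_{k+1}$. These are non-empty, since the rule with $O=\emptyset$ puts $\emptyset$ in $\mathcal U$. König's lemma yields an infinite unsuccessful $f$-run, a contradiction. ∎

*Proof of Theorem 3.7(1).* There are exponentially many sets, offers and steps, so Lemma 6.1 computes all usable sets in exponential time. By König's lemma, (C1) and (S1) for an infinite word follow from the same clauses for its finite prefixes.

For finite $w$, the clauses depend only on the four sets $p/w$, $q/w$, $p/\!\!/w$ and $q/\!\!/w$. We explore these quadruples letter by letter, for as long as the usability and convergence conditions of the relevant definition hold, and check the clauses at each. This takes exponential time.

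For servers, usability is not needed. A violation can be found by guessing $w$ letter by letter, storing only $p/w$ and $q/w$, and then enumerating offers and linearisations of steps. Savitch's theorem gives membership in PSPACE.

For the lower bounds we use the actions of one port only. Trace inclusion between finite-state processes without $\tau$ moves is PSPACE-hard [KS90]. Add to every state of two such processes a $\tau$ move to $0$. Nothing diverges, and no offer serves a non-empty set $p/w$. So $p\preceq_{\mathsf{svr}}q$ says exactly that all traces of $q$ are traces of $p$.

For clients and peers, $p\sqsubseteq_\star0$ holds exactly when $p$ is not usable. This follows from Corollary 4.3, since the partners can be made successful in all states.

We reduce from reachability games with imperfect information. Such a game has finitely many locations, and each location $l$ has an observation $o(l)$. The player chooses a letter $a$, and the opponent chooses the next location from a non-empty set $\Delta(l,a)$. The player sees only observations. Deciding whether she can force a visit to a target set $T$ is EXPTIME-hard [Rei84, CDHR07].

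Regard letters and observations as distinct actions. Put $p_l=1$ for $l\in T$, and otherwise

$$p_l=\sum_a\ \sum_{l'\in\Delta(l,a)}a.o(l').p_{l'}.$$

A winning strategy in the game gives a strategy that wins from $p_l$: offer the prescribed letter, and then all observations.

Conversely, let $f$ win from $p_l$. As long as $T$ has not been visited, $f$ offers some letter, and after it offers whichever observation occurs. Otherwise there would be a finite unsuccessful $f$-run. Let the player choose such a letter. A play avoiding $T$ would give an infinite unsuccessful $f$-run, so she wins. ∎

The winning strategies from Lemma 6.1 need only the current set $X$ as memory. So when a preorder fails between finite-state processes, Proposition 5.3 provides a finite-state context that shows it.

### 6.2. Cut vertices

We reduce from Post's correspondence problem, following an idea used for decentralised observation in [Tri04a]. An instance consists of morphisms $g,h:I^*\to\Gamma^*$ over finite alphabets. A *solution* is a non-empty word $u$ with $g(u)=h(u)$. The instances without a solution do not form a recursively enumerable set [Pos46].

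Take two ports, called $1$ and $2$. Regard the symbols of $\Sigma_1=I\cup\{\#_1\}$ as actions of port $1$, and those of $\Sigma_2=\Gamma\cup\{\#_2\}$ as actions of port $2$.

For processes $Y$ and $N$, define a *checker* $D_g[Y,N]$ as follows. It repeatedly reads a letter $j$ at port $1$, then reads $|g(j)|$ symbols at port $2$ and compares them with $g(j)$. After reading $\#_1$, it reads one symbol at port $2$, which should be $\#_2$. If all comparisons succeed and at least one letter of $I$ was read, it becomes $Y$. Otherwise it reads whatever remains of the two words, up to their end markers, and becomes $N$.

The checker has finitely many states before its two exits, and these have the following properties.

- **(D1)** Each is stable and unsuccessful, and listens at one port $k$. It has exactly one move for each symbol of $\Sigma_k$, and no other moves.
- **(D2)** A path to an exit reads words $u\#_1$ and $x\#_2$, with $u\in I^*$ and $x\in\Gamma^*$. Every pair $(u,x)$ is read by exactly one such path. That path leads to $Y$ if $u\ne\varepsilon$ and $x=g(u)$, and to $N$ otherwise.

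Suppose that the partners can be split into two groups, one containing port $1$ and the other port $2$, with no handshakes between the groups. This is so for suitable ports whenever $0$ is a cut vertex. Moves of different groups commute, which gives the following fact.

**Replay.** *If a computation takes $D_g[Y,N]\parallel R$ to an exit, reading $(u,x)$ and reaching the context $R'$, then some computation takes $D_h[Y',N']\parallel R$ to an exit, reading the same pair and reaching $R'$. Each partner passes through the same states in both.*

Put $P=\tau.D_g[1,0]+\tau.D_h[1,0]$.

**Lemma 6.2.** *If the instance has a solution, then in any topology with ports $1$ and $2$, the process $P$ passes some context as a peer. If $P$ passes as a client a context that splits into two groups as above, then the instance has a solution.*

*Proof.* Given a solution $u$, let partner $1$ perform the complement of $u\#_1$, and partner $2$ that of $g(u)\#_2$. Let the other partners do nothing, and make all states of all partners successful. Every maximal computation is finite and ends with site $0$ in state $1$.

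Conversely, if $P$ passes $R$, some computation takes $D_g[1,0]\parallel R$ to the exit $1$. It reads a pair $(u,x)$ with $u\ne\varepsilon$ and $x=g(u)$. Replay it with $D_h[1,0]$. The exit reached cannot be $0$, so $x=h(u)$. ∎

*Proof of Theorem 3.7(2).* By Lemma 6.2, each of $P\sqsubseteq_{\mathsf{clt}}0$ and $P\sqsubseteq_{\mathsf{peer}}0$ holds exactly when there is no solution.

For servers, take a further action $z$ of port $1$, and put

$$P'=\tau.D_g[0,z.0]+\tau.D_h[0,z.0],\qquad Q'=\tau.D_g[z.0,z.0].$$

Suppose that $u$ is a solution, and write $u\#_1z=b_1\cdots b_m$. Let partner $1$ be $T_0$, where

$$T_k=\tau.1+\bar b_{k+1}.T_{k+1}\quad(k<m),\qquad T_m=0.$$

Let the other partners be as in Lemma 6.2. All computations with $P'$ are finite, and $P'$ never performs $z$. So partner $1$ eventually takes a $\tau$ move and succeeds. With $Q'$ it can reach $T_m$ without succeeding. Hence $P'\not\sqsubseteq_{\mathsf{svr}}Q'$.

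Now suppose that there is no solution, and take a maximal computation of $Q'\parallel R$. Unless the checker reaches its first exit, $P'$ can copy this computation using its $D_g$ branch.

If the first exit is reached, the pair read has $u\ne\varepsilon$ and $x=g(u)$, and therefore $x\ne h(u)$. By replay, the $D_h$ branch of $P'$ reaches $z.0$ with the same context. From there it copies the rest of the computation.

In both cases we obtain a maximal computation of $P'\parallel R$ in which exactly the same partners succeed. Hence $P'\sqsubseteq_{\mathsf{svr}}Q'$. ∎

### 6.3. Directed partners

The protocol of Lemma 4.1 lets a partner wait for site $0$ and for its other neighbours at the same time. This ability is essential. Call a process *directed* if, in each of its states, all visible moves belong to a single edge.

**Theorem 6.3.** *In any topology with at least two ports, the client and peer preorders defined by contexts of directed processes are not recursively enumerable on finite-state processes.*

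*Proof.* The partners constructed from a solution in Lemma 6.2 are directed. It remains to extract a solution from any directed context $R$ that $P$ passes as a client. We use the determinacy argument for Kahn networks [Kah74].

We select certain moves, with each choice depending only on the local states involved.

- For a partner that is not stable, select one $\tau$ move.
- For two adjacent stable partners that can handshake, select one handshake.
- For a stable partner $k\in\{1,2\}$ that can perform the complement of a symbol of $\Sigma_k$, select one such move.

Because the partners are directed, each takes part in at most one selected move at a time. Distinct selected moves from a context therefore involve disjoint partners. They commute, and each remains selected after the other is made.

By repeated use of this diamond property, any two finite paths of selected moves from $R$ extend to paths on which each partner makes the same sequence of moves. So, at each port, the word produced by one path is a prefix of the word produced by the other.

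Run $D_g[1,0]$ against $R$, using only selected moves of $R$, for as long as possible. By (D1) the resulting computation is maximal. It therefore reaches the exit $1$, reading a pair $(u,g(u))$ with $u\ne\varepsilon$. Likewise, $D_h[1,0]$ reads a pair $(u',h(u'))$.

The words read at each port are comparable under the prefix order, and each ends at its only end marker. So they are equal, and $u$ is a solution. ∎

## 7. Fair testing and synthesis

### 7.1. The fair subcontract preorder

Multiparty contracts are often judged by a fair criterion [BZ09]. Call a network *compliant* if, from every network it can reach, it can reach one in which all sites are successful at once. Write $p\sqsubseteq_{\mathsf{fair}}q$ if $q\parallel R$ is compliant whenever $p\parallel R$ is.

For a single edge, and up to the direction in which it is written, this is the *conflict preorder* of [MSR06], with success as the termination event. Ware and Malik [WM11] proved that the conflict preorder is decidable for finite-state processes.

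**Theorem 7.1.** *If $0$ is not a cut vertex, then $\sqsubseteq_{\mathsf{fair}}$ coincides with its binary version, and so is decidable on finite-state processes. If $0$ is a cut vertex, it is not recursively enumerable on finite-state processes.*

*Proof.* A context can be regarded as a single process that is successful when all partners are. So the binary preorder implies $\sqsubseteq_{\mathsf{fair}}$.

For the converse, suppose that $0$ is not a cut vertex, and let $r$ be a single partner. Build a coordinator with a point for each state $s$ of $r$. Its instruction chooses among the following:

- $s$ itself;
- the $\tau$-successors of $s$;
- a point $\mathsf{probe}(a,s',s)$ for each move $\bar a$ from $s$ to $s'$.

Make the root successful exactly when it is about to choose at a point $s$ that is a successful state of $r$. Make the other partners always successful.

Each network reachable from $p\parallel R(r)$ represents a pair $p'\parallel s$, where $s$ is updated when a $\tau$-successor is chosen or a probe performs its action. Every move of the network either preserves the pair or performs a move of it.

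The network can always reach $p'\parallel R(s)$, by letting any pending probe time out or return. From there it can simulate any move of the pair. Finally, all sites are successful exactly when the network is $p'\parallel R(s)$ with $p'$ and $s$ successful.

So for every $p$, the network $p\parallel R(r)$ is compliant if and only if $p\parallel r$ is. The two preorders therefore coincide.

At a cut vertex, the proof of Lemma 6.2 shows that $P\parallel R$ is compliant for some $R$ exactly when there is a solution. Since $0\parallel R$ is never compliant, $P\sqsubseteq_{\mathsf{fair}}0$ holds exactly when there is none. ∎

Thus fair testing cannot detect the distribution of connected partners, whereas must testing can.

### 7.2. Completing a network

Fix a finite connected graph $G$ and a non-empty proper subset $U$ of its sites. An instance of the *completion problem* gives a finite-state process for each site outside $U$, and a nondeterministic Büchi automaton $B$.

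The given processes together form a finite transition system $M$. Its $\tau$ moves include the handshakes between given sites, and its visible actions lie on the edges to $U$. The automaton reads paths of $M$ as sequences of transitions, with finite paths padded by a dummy letter, and accepts the *forbidden* ones. The question is whether processes can be placed at $U$ so that no maximal computation projects to a forbidden path.

**Theorem 7.2.** *If $U$ induces a connected subgraph, the completion problem is EXPTIME-complete, and a finite-state completion can be computed whenever a completion exists. Otherwise the problem is undecidable, even for the requirement that one given site succeeds.*

*Proof.* Suppose that $U$ induces a connected subgraph. Merge the given sites into a single site $0$ carrying $M$. This site is not a cut vertex. By Theorem 4.2, a completion exists if and only if some strategy $f$ has no forbidden $f$-run. Only offers of actions of $M$ need be considered.

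Consider a game in which the controller repeatedly announces an offer $O$. The opponent replies with a step $\sigma\subseteq O$, or with *stop*, after which the play is padded.

The controller loses a play if there is a forbidden path of $M$ whose trace linearises the steps of the play. If the play stops after the offer $O$, this path must in addition be infinite, or end in a stable state with no action in $O$. A strategy wins this game exactly when it has no forbidden run.

The lost plays are recognised by a nondeterministic Büchi automaton. Its states are an accepting sink and the triples $(x,b,e)$, where $x$ is a state of $M$, $b$ is a state of $B$, and $e$ is a bit. The triples with $e=1$ are accepting.

- On the letter $(O,\sigma)$, it follows a finite path of $M$ from $x$ whose trace linearises $\sigma$, and runs $B$ along it. The new bit records whether $B$ visited an accepting state.
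- On the letter $(O,\mathit{stop})$, it moves to the sink if $B$ accepts from $b$ some path of $\tau$ moves from $x$ that is infinite, or that ends in a stable state with no action in $O$.

These transitions are computed by searching the product of $M$ and $B$. The automaton has $O(|M|\,|B|)$ states.

A Büchi automaton with $m$ states can be converted to a deterministic parity automaton with $2^{O(m\log m)}$ states and $O(m)$ priorities [Pit07]. We obtain a parity game that can be solved in exponential time, and whose winner has a positional strategy [Zie98]. A winning strategy for the controller is thus a finite coordinator made of rounds, and Lemma 4.1 turns it into finite-state processes.

Hardness follows from Section 6.1. Place the process $p_l$ at a given site adjacent to $U$, place $0$ at the other given sites, and require the former to succeed.

Now suppose that $U$ induces a disconnected subgraph. A shortest path between two of its components has the form $u_1,v_1,\dots,v_k,u_2$, with $k\ge1$ and all $v_j\notin U$.

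Place $P$ at $v_1$, with $u_1$ as port $1$ and the next site on the path as port $2$. At $v_2,\dots,v_k$ place one-place buffers that forward the symbols of $\Sigma_2$ towards $v_1$. Place $0$ at all other given sites, and require $v_1$ to succeed.

A solution of Post's problem gives a completion as in Lemma 6.2, with $u_2$ supplying the second word. In any completion, the component of $u_1$ in $U$ has no handshakes with other sites except $v_1$. So Lemma 6.2 applies and gives a solution. ∎

## 8. Conclusions

We have determined, for every communication graph, whether the replacement of a participant can be decided. Where it can, we have characterised the three must preorders and found their complexity.

The preorders, and the central role of usability and unsuccessful traces, come from Bernardi and Hennessy [BH15]. Bernardi and Francalanza [BF18] characterised usability for finitely branching clients with a single server, and decided the binary client preorder. Lemma 6.1 is the multiparty counterpart of their result.

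The closest multiparty work is that of De Nicola and Melgratti [DM23]. Their uncoordinated preorder concerns servers at the centre of a star, with observers that must succeed simultaneously, and is characterised by Mazurkiewicz traces. They do not treat communicating observers, or the client and peer preorders.

Bravetti and Zavattaro [BZ09] use fair testing as a sound method for multiparty subcontracts, in a calculus that restricts outputs. Theorem 7.1 gives an exact answer for unrestricted processes on a fixed graph. The existence of partners for a service with several ports is studied for Petri nets by Wolf [Wol09]. That independent locations force steps to be observable is familiar from work on distributability [GGS13]. The new point in Theorem 4.2 is that one step per round is also all that the partners need to lose.

Distributed synthesis is undecidable in general [PR90], and its decidable architectures have been classified in several other models. For synchronous systems the criterion is the absence of information forks [FS05]. For two processes communicating over unreliable links it is a property of the message adversary [BBF+26]. For asynchronous shared variables, at most one process may be unknown [SF06].

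Theorem 7.2 allows any number of unknown processes, provided they are connected. It extends the synthesis of a single CSP coordinator by Bansal, Namjoshi and Sa'ar [BNS20] to a network of coordinators.

Gastin and Sznajder [GS13] also obtain decidability from connectivity, by distributing a centralised strategy. They use signals and fair scheduling, and require specifications to satisfy closure properties. Our model is different and needs no such restriction.

Two features explain why undecidability results for communicating controllers do not apply here. Our partners can delay site $0$ by withholding a handshake, unlike the controllers of [Tri04b]. They also choose when to talk to each other, unlike those of [Gim22].

**Future work.** We have not given equational theories for the multiparty preorders. Theorem 3.7 excludes an effective one for recursive processes at a cut vertex, but leaves the other topologies open. Between unrestricted and directed partners lie those that may choose among inputs from several sites but must commit to their outputs. A committed partner cannot relay messages, so we expect a different condition on the graph. It would also be useful to know how the normal form changes under a weakly fair scheduler.
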